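\documentclass[letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{theorem}
\setlist[enumerate]{label=\textup{(\thetheorem.\alph*)}}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
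\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\oH}{\overline H}
\newcommand{\Ch}{\Lambda_{\mathrm{Chow}}}
\newcommand{\CM}{\Lambda_{\mathrm{CM}}}
\newcommand{\Bred}{B_{\mathrm{red}}}
\newcommand{\Bfat}{B_{\mathrm{fat}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[KSB moduli spaces as projective GIT-quotients]{KSB moduli spaces as GIT-quotients of closed subschemes of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of KSB-stable varieties is the GIT-quotient of the closure of the pluricanonical locus in the Hilbert scheme, for an explicit combination of the Chow and CM line bundles. The semistable points of this projective scheme are exactly the pluricanonically embedded KSB-stable varieties. In every dimension at least two we also find moduli spaces for which no ample linearization has this property.
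\end{abstract}

\maketitle

\section{Introduction}

In the construction of $\overline M_g$ by Mumford and Gieseker \cite{Mum77}, \cite{Gie82}, geometric invariant theory (GIT) does two things. It forms a quotient, and it singles out the stable curves among \emph{all} flat limits of pluricanonical curves. This paper determines to what extent it does both for the stable varieties of Koll\'ar and Shepherd-Barron. We work over $\bC$.

Let $\cM$ be the stack of KSB-stable varieties with a fixed Hilbert function $h(m)=\chi(X,\omega_X^{[m]})$, or any closed substack of it. Let $M$ be its coarse moduli space, $n$ the dimension of the varieties and $\nu$ their volume. Call $k>0$ \emph{admissible} if $\omega_X^{[k]}$ is a very ample line bundle without higher cohomology for all $X\in\cM$. Every sufficiently divisible $k$ is admissible. Put
\[
 r=h(k),\qquad d=k^n\nu,\qquad G=\Sl(r,\bC).
\]
The $k$-canonically embedded members of $\cM$ form a subscheme $H$ of the Hilbert scheme $\Hilb$ of $\bP^{r-1}$. Its scheme-theoretic closure $\oH$ is projective.

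For the standard linearizations, canonically polarized manifolds are asymptotically stable \cite{Gie77}, \cite{Don01}. Singular KSB-stable varieties need not be, because of Mumford's bound on multiplicities \cite[\S3]{Mum77}, and Wang and Xu showed that the semistable limits need not stabilize as $k$ grows \cite{WX14}; see \cite{Laza16} for a survey. Recently Kov\'acs and Taji \cite{KT26}, extending Viehweg's method \cite{Vie95}, proved that all of $H$ is stable for $\lambda_k\otimes\lambda_{k\mu}^{r}$. Here $\lambda_m=\det Rf_*\omega^{[m]}$ for the universal family $f$, the integer $k$ is large and divisible, and $\mu\gg0$. Their linearization is defined on the quasi-projective scheme $H$, so the other flat limits are excluded in advance.

We use line bundles defined on the whole Hilbert scheme. Let $\Lambda_\mu$ be the determinant of the cohomology of $\sO(\mu)$ on the universal subscheme. By \cite{KM76} there are $G$-linearized $\bQ$-line bundles $\mathsf A,\mathsf B$ such that, in additive notation,
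\[
 \Lambda_\mu=\frac{\mu^{n+1}}{(n+1)!}\,\mathsf A-\frac{\mu^n}{2\,n!}\,\mathsf B+(\text{lower powers of }\mu).
\]
The Chow line bundle is $\Ch=\mathsf A$. Up to a positive factor, the CM line bundle of Paul and Tian is $\CM=(n+1)k\,\mathsf B-n\,\mathsf A$, cf.~\cite{FR06}. For $\tau\in\bQ$ set
\[
 \sL_\tau=\Ch+\tau\,\CM .
\]
Stability is meant in Mumford's sense for arbitrary linearizations (Definition~\ref{def:git}).

\begin{theorem}\label{thm:main}
For every admissible $k$ and every $\tau\ge(n+1)d$ we have
\[
 \oH^{ss}(\sL_\tau)=\oH^{s}(\sL_\tau)=H .
\]
For sufficiently divisible $N$ the ring $\bigoplus_{e\ge0}H^0(\oH,\sL_\tau^{eN})^G$ is finitely generated, and its $\Proj$ is isomorphic to $M$ as a scheme. If $k$ is sufficiently large and divisible, the same holds for every $\tau\ge n$.
\end{theorem}

Thus GIT-semistability on $\oH$ characterizes KSB-stability, as it does for curves. The proof uses the projectivity of $M$ and does not give a new proof of it. We do not claim that the range of $\tau$ is optimal.

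\subsection{Ample linearizations}
One would like Theorem~\ref{thm:main} to hold with an \emph{ample} line bundle on $\oH$. The results of \cite{Mum77} and \cite{WX14} do not rule this out, since they concern the standard linearizations, and $\oH$ may carry many others. We rule it out by showing that, for rational singularities on regular surfaces, Mumford's bound holds for all ample linearizations at once.

\begin{theorem}\label{thm:ample}
Let $X$ be a normal projective surface with $H^1(X,\sO_X)=0$ and a rational singularity of multiplicity at least $7$. Let $L$ be an ample line bundle on $X$. For $k$ sufficiently large and divisible, embed $X$ by $|L^k|$ and let $Z$ be the closure of the orbit of its Hilbert point $[X]$. Then $[X]$ is unstable for every ample linearization on $Z$.
\end{theorem}

\begin{corollary}\label{cor:ample}
For every $n\ge2$ there is a smoothable KSB-stable $n$-fold with the following property. For all sufficiently large and divisible $k$, its $k$-canonical Hilbert point is unstable for every ample linearization on every closed invariant subscheme of $\Hilb$ containing that point.
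\end{corollary}

So the use of non-ample linearizations in Theorem~\ref{thm:main} is unavoidable, even for the closure of the locus of smooth varieties.

\subsection{Linearizations on the open locus}
In \cite[\S1.3]{KT26} it is left open whether $\lambda_k$ alone is ample on $H$ and makes $H$ stable. This has a short answer, which is essentially Mumford's \cite[Converse~1.13]{MFK94} combined with known positivity on $M$.

\begin{proposition}\label{prop:open}
The pullback to $H$ of any ample $\bQ$-line bundle on $M$ is ample, and all of $H$ is stable for it. This applies to $\CM|_H$ for every admissible $k$. For $k$ sufficiently large and divisible it also applies to $\lambda_k$, to $\Ch|_H$, and to $\Lambda_\mu|_H$ for all $\mu\ge2$.
\end{proposition}

In particular, even the standard linearizations make $H$ stable. Their defect is that invariant sections on $H$ can have poles along $\oH\setminus H$.

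\subsection{Overview of the proofs}
For Theorem~\ref{thm:main} we show that invariant sections of powers of $\sL_\tau$ tend to zero along $\oH\setminus H$. We start from the theorem of Wang and Xu that the stable filling of a family over a curve minimizes the CM degree \cite[\S3]{WX14}, which builds on work of Odaka and Li--Xu; see also \cite{Hat22}. In \S\ref{s:fillings} we prove a quantitative form, strong enough to absorb the Chow degree and valid for non-normal fibers. The intersection numbers used there are those behind the functionals $I$ and $J$ of \cite{BHJ17}. In \S\ref{s:quotient} we extend the sections to $\oH$.

Theorem~\ref{thm:ample} is proved in \S\ref{s:ample}, without any knowledge of the Picard group of $Z$. Degenerating to cones over finite schemes shows that two constants control the Hilbert--Mumford weights at points. We compare these constants on a degeneration of $X$ to a thickened triangulated plane. The relation between triangulations and torus limits is that of \cite{KSZ92}.

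\section{Preliminaries and background}

\subsection{Stability and stable families}

\begin{definition}[{\cite[\S1.4]{MFK94}}]\label{def:git}
Let $\sN$ be a $G$-linearized $\bQ$-line bundle on a $G$-scheme $Z$. A point is \emph{semistable} if it lies in an affine open set $Z_s=\{s\ne0\}$, where $s$ is an invariant section of a positive power of $\sN$. It is \emph{stable} if $s$ can be chosen so that the orbits in $Z_s$ are closed and have finite stabilizers.
\end{definition}

Let $\kappa$ be the class on $M$ whose degree on a stable family $\cX\to T$ over a smooth projective curve is $K_{\cX/T}^{n+1}$.

\begin{facts}
We use the following results.
\begin{enumerate}
\item\label{f:proj} The stack $\cM$ is proper and Deligne--Mumford, $M$ is projective, and $\lambda_m$ is ample on $M$ for $m$ large and divisible \cite{Kol90}, \cite{Fuj18}, \cite{Kol23}.
\item\label{f:kappa} The class $\kappa$ is ample \cite[Thm.~1.1]{PX17}.
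\item\label{f:slope} For admissible $k$, the class $k^{n+1}\kappa-\lambda_k$ is nef \cite[Thm.~B(2)]{CTV23}.
\item\label{f:num} A flat projective family over a reduced base, whose fibers are KSB-stable of constant volume, is a KSB-stable family \cite[Thm.~5.1]{Kol23}.
\item\label{f:lc} If $X_0$ is a fiber of a KSB-stable family $\cX$ over a smooth curve, then $(\cX,X_0)$ is semi-log-canonical \cite[\S2.1]{Kol23}.
\end{enumerate}
\end{facts}

Let $Y$ be a reduced projective scheme of pure dimension $e$, with normalization $Y'$, and let $\delta_Y$ be the effective $(e-1)$-cycle of $\sO_{Y'}/\sO_Y$. Riemann--Roch on $Y'$ gives
\begin{equation}\label{eq:RR}
 \chi(Y,L^\mu)=\frac{\mu^e}{e!}L^e-\frac{\mu^{e-1}}{2(e-1)!}(K_{Y'}+2\delta_Y)\cdot L^{e-1}+O(\mu^{e-2}).
\end{equation}
Where $Y$ is nodal in codimension one, $2\delta_Y$ is the image of the conductor divisor. In particular, for $m$ divisible by a fixed admissible integer,
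\begin{equation}\label{eq:lambda}
\begin{aligned}
 \lambda_m&\equiv\Big(\frac{m^{n+1}}{(n+1)!}-\frac{m^n}{2\,n!}\Big)\kappa+O(m^{n-1}),\\
 h(m)&=\Big(\frac{m^n}{n!}-\frac{m^{n-1}}{2(n-1)!}\Big)\nu+O(m^{n-2}).
\end{aligned}
\end{equation}

\subsection{The pluricanonical locus}
Formally, $H$ is the $\operatorname{PGL}(r)$-torsor over $\cM$ of isomorphisms $\bP(f_*\omega^{[k]})\simeq\bP^{r-1}$. It has a monomorphism to $\Hilb$.

\begin{lemma}\label{lem:H}
The map $H\to\Hilb$ is a locally closed embedding, so $H$ is open and schematically dense in $\oH$. The geometric quotient $\pi\colon H\to M$ is affine.
\end{lemma}

\begin{proof}
Let $T$ be the spectrum of a DVR, mapping to $\Hilb$ with both points in the image of $H$. By \ref{f:num} the family over $T$ is stable. The line bundle $\omega^{[k]}(-1)$ is trivial on both fibers, hence trivial by Grauert's theorem. So $T$ lifts to $H$.

By Zariski's main theorem, $H$ is open and dense in a scheme $H'$ finite over $\Hilb$. By the lifting property and separatedness, the images of $H$ and $H'\setminus H$ are disjoint. Off the latter image, $H\to\Hilb$ is a finite monomorphism, hence a closed embedding.

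The map $H\to\cM$ is affine, and pushforward of quasi-coherent sheaves along $\cM\to M$ is exact. So $\pi$ is affine by Serre's criterion.
\end{proof}

On the universal family over $H$ we have $\sO(1)=\omega^{[k]}\otimes f^*\mathscr B^{-1}$ with $\mathscr B^r\simeq\lambda_k$. Hence $\Lambda_\mu|_H$ is the pullback of $\lambda_{k\mu}-\frac{\mu h(k\mu)}{r}\lambda_k$. By \eqref{eq:lambda}, the restrictions of $\Ch$ and $\CM$ descend to $\bQ$-line bundles on $M$ with numerical classes
\begin{equation}\label{eq:descent}
 k^{n+1}\kappa-\frac{(n+1)d}{r}\lambda_k\qquad\text{and}\qquad k^{n+1}\kappa .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:open}}
Let $\sA$ be ample on $M$. Then $M$ is covered by affine sets $M_s$, with $s$ a section of a power of $\sA$. The sets $H_{\pi^*s}=\pi^{-1}(M_s)$ are affine by Lemma~\ref{lem:H}, and all orbits in $H$ are closed with finite stabilizers. So $\pi^*\sA$ is ample and $H$ is stable for it.

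The assertions on $\CM$ and $\lambda_k$ follow from \ref{f:kappa} and \ref{f:proj}. By \eqref{eq:lambda},
\[
 \frac{\lambda_m}{m\,h(m)}\equiv\Big(1-\frac1{2m}\Big)\frac{\kappa}{(n+1)\nu}+O(m^{-2}).
\]
Thus $\Lambda_\mu$ descends to a positive multiple of $(1-1/\mu)\kappa+O(1/k)$, uniformly in $\mu$, and $\Ch$ descends to a positive multiple of $\kappa+O(1/k)$. For $\mu\ge2$ and large $k$ these classes are ample. \qed

\section{Comparison of a flat limit with the stable limit}\label{s:fillings}

\begin{setup}\label{setup}
Let $T$ be a smooth projective curve, $0\in T$ a point with local parameter $t$, and $f\colon\cX\to T$ a family in $\cM$. Put $L_0=\omega_{\cX/T}^{[k]}$ and $E_0=f_*L_0$. Let $E_1$ be a vector bundle on $T$, identified with $E_0$ over $T\setminus0$. Let $\cY\subset\bP(E_1)$ be the closure of $\cX|_{T\setminus0}$, and put $L_1=\sO_\cY(1)$. Near $0$ choose a basis $e_1,\dots,e_r$ of $E_0$ such that the $t^{-\sigma_l}e_l$ form a basis of $E_1$. Then $\sigma:=\sum\sigma_l=\deg E_1-\deg E_0$.

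For a flat family in a projective bundle $\bP(E)\to T$, the linearized bundle $\Lambda_\mu$ induces the $\bQ$-line bundle $\det R\operatorname{pr}_*\sO(\mu)-\frac{\mu h(k\mu)}r\det E$ on $T$. Hence $\sL_\tau$ induces $\bQ$-line bundles $\sL_\tau(\cX)$ and $\sL_\tau(\cY)$, identified away from $0$. Put
\[
 \varepsilon=\deg\sL_\tau(\cY)-\deg\sL_\tau(\cX).
\]
\end{setup}

\begin{proposition}\label{prop:excess}
If $k$ and $\tau$ are as in Theorem~\ref{thm:main} and the $\sigma_l$ are not all equal, then $\varepsilon>0$.
\end{proposition}

Let $\cW\subset\cX\times_T\cY$ be the closure of the graph of $\cX\dashrightarrow\cY$. On $\cW$ we have $L_1=L_0+D$ for a Cartier divisor $D$ supported over $0$. Set
\[
 m_i=D\cdot L_0^{n-i}L_1^i,\qquad a_i=m_i-m_{i+1}=-D^2\cdot L_0^{n-1-i}L_1^i .
\]
Cutting down to a surface and applying Zariski's lemma gives $a_i\ge0$ for $0\le i<n$.

Let $X_j$ be the irreducible components of the fiber $X_0$. The map $\cW\to\cX$ is an isomorphism over their generic points, where $\cX$ is smooth. Let $\phi_j\in\bZ$ be the coefficient of $D$ along $X_j$. Then $m_0=\sum_j\phi_j\deg X_j$.

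\subsection{Three estimates}

\begin{lemma}\label{lem:inter}
If $\tau\ge n$, then $\varepsilon\ge(n+1)(m_0-d\sigma/r)+(\tau-n)a_0$.
\end{lemma}

\begin{proof}
Write
\[
 \chi(\cY,L_1^\mu)-\chi(\cX,L_0^\mu)=\frac{\mu^{n+1}}{(n+1)!}\alpha-\frac{\mu^n}{2\,n!}\beta+O(\mu^{n-1}).
\]
On passing from $\cX$ to $\cY$, the degree of $\mathsf A$ changes by $\alpha-(n+1)d\sigma/r$, and that of $k\mathsf B$ by $k\beta-nd\sigma/r$. So
\begin{equation}\label{eq:eps}
 \varepsilon=\alpha-(n+1)d\sigma/r+\tau\big((n+1)k\beta-n\alpha\big).
\end{equation}
Here
\[
 \alpha=L_1^{n+1}-L_0^{n+1}=\sum_{i=0}^nm_i=(n+1)m_0-\sum_{i<n}(n-i)a_i .
\]
Denote normalizations by a prime. On each of them let $C$ be the closure of the conductor divisor of the generic fiber. By \ref{f:lc} the pair $(\cX',C+X_0)$ is log canonical. As $X_0$ is Cartier, every divisor with center in $X_0$ has nonnegative discrepancy for $(\cX',C)$. Hence $K_{\cW'}+C$ is the pullback of $K_\cX$ plus an effective divisor over $0$. The vertical part of $\delta_\cY$ is also effective, and $L_1$ is relatively nef. So \eqref{eq:RR} gives
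\[
 \beta\ge(K_{\cW'}+C)\cdot L_1^n-K_\cX\cdot L_0^n\ge K_\cX\cdot(L_1^n-L_0^n)=\frac1k\sum_{i<n}m_i .
\]
Therefore $(n+1)k\beta-n\alpha\ge\sum_{i<n}(m_i-m_n)=\sum_{i<n}(i+1)a_i$. Substitute in \eqref{eq:eps}. The coefficient of $a_i$ is $\tau(i+1)-(n-i)\ge0$, and we discard the terms with $i>0$.
\end{proof}

\begin{lemma}\label{lem:osc}
We have $a_0\ge\max\phi_j-\min\phi_j$.
\end{lemma}

\begin{proof}
Trivialize $E_0$ near $0$, and let $S\subset\cW$ be the preimage of the intersection of $n-1$ general hyperplanes of $\bP(E_0)$. Then $a_0=-(D|_S)^2$. Each $\phi_j$ is the coefficient of $D|_S$ along a curve at whose generic point $S\to T$ is smooth. The geometric generic fiber of $S$ is reduced and connected, since stable varieties are connected in codimension one.

A base change ramified at $0$ multiplies both sides of the inequality by the ramification index. So we may assume that the normalization of $S$ has a semistable resolution, whose connected components $S_b$ have connected fibers. We may also assume that the points in which components of the generic fiber meet lift to sections of the $S_b$.

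On $S_b$ write $D=\sum\phi_FF$, where $F$ runs over the components of the fiber. Let $J_b\subset\mathbb R$ be the interval spanned by the integers $\phi_F$. Then $-(D|_{S_b})^2$ is the sum of $(\phi_F-\phi_{F'})^2$ over the nodes of the fiber. As the fiber is connected, this is at least the length of $J_b$.

If the generic fibers of $S_b$ and $S_{b'}$ meet in $S$, there are sections of $S_b$ and $S_{b'}$ with the same image. Their common intersection number with $D$ lies in $J_b\cap J_{b'}$. So $\bigcup J_b$ is an interval. It contains every $\phi_j$ and has length at most $a_0$.
\end{proof}

For a union $Y$ of components of $X\in\cM$, let $r(Y)$ be the rank of the restriction map $H^0(X,\omega_X^{[k]})\to H^0(Y,\omega_X^{[k]}|_Y)$. Put $\gamma(Y)=\frac dr\,r(Y)-\deg Y$. For curves, the second assertion below is a case of Gieseker's basic inequality \cite{Gie82}.

\begin{lemma}\label{lem:gamma}
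Let $\emptyset\ne Y\ne X$. Then $\gamma(Y)>1-d$. For $k$ sufficiently large and divisible, $\gamma(Y)>0$ for all such pairs $(X,Y)$.
\end{lemma}

\begin{proof}
The first assertion holds because $\deg Y\le d-1$. The pairs $(X,Y)$ form a bounded family. So only finitely many polynomials $\chi(Y,\omega_X^{[k]}|_Y)$ occur, and they compute $r(Y)$ for all large divisible $k$. Let $\nu_Y=K_X^n\cdot Y$, and let $b_Y>0$ be the $K_X$-degree of the divisor along which $Y$ meets the other components. By \eqref{eq:RR},
\[
 \frac{r(Y)}{\nu_Y}-\frac r\nu=\frac{b_Y\,k^{n-1}}{2(n-1)!\,\nu_Y}+O(k^{n-2}).
\]
The left side has the sign of $\gamma(Y)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:excess}}
Near $X_0$, the section $t^{-\sigma_l}e_l$ is a regular section of $L_0+D$. So $e_l$ vanishes on $X_j$ whenever $\sigma_l>\phi_j$. For $s\in\bZ$ let $Y_s$ be the union of the $X_j$ with $\phi_j\le s$. It follows that $\#\{l:\sigma_l\le s\}\ge r(Y_s)$. Summation by parts gives
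\[
 m_0-\frac{d\sigma}r=\sum_{s\in\bZ}\Big(\frac dr\,\#\{l:\sigma_l\le s\}-\deg Y_s\Big)\ge\sum_{s\in\bZ}\gamma(Y_s).
\]
We have $\gamma(\emptyset)=\gamma(X_0)=0$, and exactly $o:=\max\phi_j-\min\phi_j$ values of $s$ have $\emptyset\ne Y_s\ne X_0$.

Suppose $o>0$. If $\tau\ge(n+1)d$, the three lemmas give
\[
 \varepsilon\ge\big((n+1)(1-d)+\tau-n\big)\,o\ge o>0 .
\]
If $k$ is large and divisible and $\tau\ge n$, they give $\varepsilon\ge(n+1)\sum\gamma(Y_s)>0$.

Suppose $o=0$, and let $\phi$ be the common value of the $\phi_j$. No $e_l$ vanishes on all of $X_0$, so $\sigma_l\le\phi$ for all $l$. By hypothesis one of these inequalities is strict. Then $m_0-d\sigma/r=d(\phi-\sigma/r)>0$, and Lemma~\ref{lem:inter} applies. \qed

\section{GIT-semistability is equivalent to KSB-stability}\label{s:quotient}

Let $k$ and $\tau$ be as in Theorem~\ref{thm:main}. By \eqref{eq:descent}, the bundle $\sL_\tau|_H$ descends to the class
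\[
 \Big(1+\tau-\frac{(n+1)d}r\Big)k^{n+1}\kappa+\frac{(n+1)d}r\big(k^{n+1}\kappa-\lambda_k\big).
\]
If $\tau\ge(n+1)d$, this is ample by \ref{f:kappa} and \ref{f:slope}. For $k$ large and divisible it is ample for all $\tau\ge0$, by Proposition~\ref{prop:open}. So for sufficiently divisible $N$ we have a linearized line bundle $\sL=\sL_\tau^N$ with $\sL|_H=\pi^*\sA$ and $\sA$ very ample. Then $H^0(H,\sL^e)^G=H^0(M,\sA^e)$.

\subsection{Extension of invariant sections}

\begin{lemma}\label{lem:vanish}
Let $s\in H^0(M,\sA^e)$ with $e>0$. Let $g\colon T\to\oH$ be a map from a smooth curve that sends the generic point into $H$ and a point $0$ into $\oH\setminus H$. Then the rational section $g^*\pi^*s$ of $g^*\sL^e$ is regular at $0$ and vanishes there.
\end{lemma}

\begin{proof}
We may take $T$ projective. Since $\cM$ is proper, after a finite cover the generic fiber extends to a stable family $\cX\to T$. The coordinates of $\bP^{r-1}$ give a basis of the generic fiber of $E_0$, unique up to a scalar. Let $E_1$ be spanned by this basis at $0$ and equal to $E_0$ elsewhere. We are in Set-up~\ref{setup}, and near $0$ the family $\cY$ is the one given by $g$.

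The $\sigma_l$ are not all equal, for otherwise $\cY=\cX$ and $g(0)\in H$. So $\varepsilon>0$ by Proposition~\ref{prop:excess}. The pullback of $s$ is a regular section of $\sL_\tau(\cX)^{eN}$. As a section of $\sL_\tau(\cY)^{eN}$ it therefore has order at least $eN\varepsilon$ at $0$.
\end{proof}

The scheme $\oH$ need not be normal or reduced, so one more step is needed.

\begin{lemma}\label{lem:extend}
For $e\gg0$, restriction gives $H^0(\oH,\sL^e)^G\simeq H^0(M,\sA^e)$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_p$ be a basis of $H^0(M,\sA)$. On an affine open set $U=\Spec R\subset\oH$ where $\sL$ is trivial, the $\pi^*s_i$ become functions $f_i$ on $U\cap H$. Consider the scheme-theoretic closure of the graph of $(f_i)$ in $U\times(\bP^1)^p$. By Lemma~\ref{lem:vanish}, its points over $U\setminus H$ lie in $U\times\{0\}$. So it is affine and proper over $U$, and $R'=R[f_1,\dots,f_p]$ is a finite extension of $R$.

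Let $I\subset R$ be the ideal of $U\setminus H$. The module $R'/R$ is supported on $U\setminus H$, so $I^aR'\subset R$ for some $a$. Each $f_i$ lies in the radical of $IR'$. Hence $(f_1,\dots,f_p)^e\subset R$ for $e\gg0$.

Finitely many such $U$ cover $\oH$. Extensions from $H$ are unique by Lemma~\ref{lem:H}, so they glue and are invariant. Thus for $e\gg0$ all monomials of degree $e$ in the $\pi^*s_i$ extend, and these monomials span $H^0(M,\sA^e)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:extend} gives the assertions on the ring of invariants. By Lemma~\ref{lem:vanish}, every invariant section of a positive power of $\sL$ vanishes on $\oH\setminus H$. So $\oH^{ss}\subset H$.

Given $x\in H$, choose $e\gg0$ and $s\in H^0(M,\sA^e)$ with $s(\pi(x))\ne0$. Let $\bar s$ be the extension of $\pi^*s$. Then $\oH_{\bar s}=\pi^{-1}(M_s)$. This set is affine, and its orbits are closed with finite stabilizers. So $x$ is stable. \qed

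\section{Ample linearizations bound the multiplicity}\label{s:ample}

\subsection{Weights}
Let $X\subset\bP^{r-1}=\Proj S$ be an integral nondegenerate surface with homogeneous coordinate ring $R_X$. Let $\sN$ be an ample linearization on the orbit closure $Z$ of $[X]$. The graded quotients of $S$ with the Hilbert function of $R_X$ form a projective scheme \cite{HS04}. Let $\cZ$ be the orbit closure of $R_X$ in it. It is irreducible, and $R\mapsto\Proj R$ maps it equivariantly to $Z$.

A \emph{weighting} $\psi$ is a basis $x_i$ of $S_1$ together with integers $\psi_i$. Put $|\psi|=\sum\psi_i$ and $F_s=\langle x_i:\psi_i\le s\rangle$. For $R\in\cZ$, let $\ini_\psi R\in\cZ$ be the limit of $R$ as $t\to0$ under the action $(p_i)\mapsto(t^{\psi_i}p_i)$ on $\bP^{r-1}$. It is the associated graded algebra of the filtration of $R$ generated by $F_\bullet$.

Let $w(R,\psi)$ be \emph{minus} the Hilbert--Mumford index of $\Proj R$ for $\sN$ and the rational one-parameter subgroup of $G$ with weights $\psi_i-|\psi|/r$. Thus $[X]$ is unstable if $w(R_X,\psi)>0$ for some $\psi$.

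\begin{facts}
The following properties are standard, cf.~\cite[\S\S2.1--2.2]{MFK94}.
\begin{enumerate}
\item\label{w:semi} The number $w(R,\psi)$ depends only on the $G$-orbit of the pair $(R,F_\bullet)$. Since $\sN$ is ample, it does not decrease when this pair specializes.
\item\label{w:fixed} We have $w(R,\psi)=w(\ini_\psi R,\psi)$. On the fixed locus of a diagonal torus, $w$ is locally constant in $R$ and linear in the cocharacter $\psi$.
\item\label{w:equal} A specialization preserving the dimensions of all pieces of the induced filtration of $R$ preserves $w$. Indeed, the algebras $\ini_\psi R$ then form a flat family of fixed points.
\end{enumerate}
\end{facts}

\subsection{Splittings}

\begin{definition}\label{def:split}
A \emph{splitting} of $R\in\cZ$ consists of a regular sequence $\theta=(\theta_1,\theta_2)$ of linear forms and an open and closed subscheme $\Gamma$, of length $j\ge2$, of the finite scheme $\Proj\bar R$, where $\bar R=R/(\theta)$. We require, for all $s\ge1$, that $\bar R_s\to H^0(\Gamma,\sO(s))$ be surjective and that its kernel $K_s$ satisfy $K_{s+1}=K_1K_s$.
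\end{definition}

Given a splitting, put $K=\bigoplus_{s\ge1}K_s$ and $Q=\bC\oplus K$. Let $B$ be a graded algebra generated in degree one, with $\dim B_s=j$ for $s\ge1$. Define
\[
 C(B,Q)=(B\times_\bC Q)[\theta_1,\theta_2].
\]
Here $B\times_\bC Q$ is $B\oplus Q$ in positive degrees, with $B_+Q_+=0$. We use in particular
\[
 \Bred=\bC[y_0,\dots,y_{j-1}]/(y_iy_l:i<l),\quad
 \Bfat=\bC[y_0,\dots,y_{j-1}]/(y_1,\dots,y_{j-1})^2 .
\]
The $(\theta)$-adic associated graded algebra of $R$ is $\bar R[\theta]$. Next filter by powers of the ideal generated by the linear forms vanishing on $\Gamma$. As $K_1^a\bar R_{s-a}=K_s$ for $1\le a\le s$, we obtain degenerations
\begin{equation}\label{eq:cone}
 R\rightsquigarrow\bar R[\theta]\rightsquigarrow C(\bar R/K,Q).
\end{equation}

\begin{lemma}\label{lem:constants}
There are numbers $w_*$ and $c>0$, depending only on $X\subset\bP^{r-1}$ and $\sN$, with the following property. For every splitting of every $R\in\cZ$, the algebra $C(\Bfat,Q)$ lies in $\cZ$. If $\psi$ has weight $0$ on $\theta$ and $K_1$, and weight $\psi_i$ on $y_i$, then
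\[
 w\big(C(\Bfat,Q),\psi\big)=|\psi|\,w_*+j\psi_0\,c .
\]
\end{lemma}

\begin{proof}
First we deform the splitting. In a family of pairs $(R,\theta)$, regularity of $\theta$ is an open condition, and where it holds $\bar R$ is flat. After an \'etale base change $\Gamma$ extends to an open and closed subscheme, finite and flat over the base. The remaining conditions of Definition~\ref{def:split} are open, by Nakayama's lemma and finite generation of the ideal $K$. Moreover $Q$ varies flatly.

Since $\cZ$ is irreducible, every splitting thus deforms to a splitting of $R_X$ with $\Proj\bar R$ reduced. For the latter $\bar R/K\simeq\Bred$. By \eqref{eq:cone} and closedness of $\cZ$, it follows that $C(\Bred,Q)\in\cZ$ for every splitting.

Now let $B$ vary in the flat family over $(\bP^1)^{j-1}$ with equations
\[
 y_iy_l=0\quad(1\le i<l),\qquad y_i(s_iy_0-t_iy_i)=0\quad(i\ge1).
\]
It equals $\Bred$ when all $t_i=0$ and $\Bfat$ when all $s_i=0$, and it is isomorphic to $\Bred$ when all $s_i\ne0$. So $C(B,Q)$ defines a map $(\bP^1)^{j-1}\to\cZ$. It is equivariant for the torus scaling the $y_i$, which acts on the $i$-th factor through the character of $y_0/y_i$.

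By symmetry $\sN$ has the same degree $c$ on every factor. We have $c>0$, because $\sN$ is ample and $\Proj C(B,Q)$ moves. Also by symmetry, $w(C(\Bred,Q),\psi)=|\psi|w_1$ for some $w_1$. The weights at the two fixed points of a factor differ by the degree times the character, with the sign given by \ref{w:semi}. Hence
\[
 w\big(C(\Bfat,Q),\psi\big)=|\psi|w_1+c\sum_{i\ge1}(\psi_0-\psi_i).
\]
This is the stated formula with $w_*=w_1-c$.

It remains to see that $w_1$ and $c$ do not depend on the splitting. They are unchanged if we pass to the splitting of $C(\Bred,Q)$ given by $\theta$ and the first two points of $\Proj\Bred$. So we may assume $j=2$. They are constant in connected flat families of $Q$. So we may also assume that $R=R_X$ and that $\Proj\bar R$ is reduced. These splittings form an open subset of the variety of tuples $(z_0,z_1,\theta_1,\theta_2)$, where $z_0\ne z_1$ lie on $X$ and the $\theta_i$ vanish at both. That variety is irreducible.
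\end{proof}

Define $\widetilde w(R,\psi)=w(R,\psi)-|\psi|\,w_*$.

\begin{proposition}\label{prop:local}
Let $(\theta,\Gamma)$ be a splitting of $R\in\cZ$ with $\Gamma$ of length $j$ and supported at one point $z$. Let $\psi$ have weights in $[0,b]$, where $b\ge1$. Suppose that $F_0$ contains all linear forms vanishing on $\Gamma$, and that $F_{b-1}$ vanishes at $z$.
\begin{enumerate}
\item\label{l:ineq} We have $\widetilde w(R,\psi)\le bjc$.
\item\label{l:eq} Let $b=1$, and let $F_0$ be the space of linear forms vanishing on a subscheme $\Gamma'\subset\Gamma$ of length $\ell$, with ideal $\fa\subset\sO=\sO_{\Proj R,z}$. If $\dim\sO/\fa^s=j\binom s2+\ell s$ for all $s\ge1$, then $\widetilde w(R,\psi)=jc$.
\end{enumerate}
\end{proposition}

\begin{proof}
The span of $\theta$, the forms vanishing on $\Gamma$, the spaces $F_0,\dots,F_{b-1}$, and the forms vanishing at $z$ make up a flag in $S_1$. Choose a basis adapted to it, and perform \eqref{eq:cone} by diagonal subgroups. Let $y_0,\dots,y_{j-1}$ be the basis vectors not vanishing on $\Gamma$, with $y_0(z)\ne0$. The algebra $\bar R/K$ has relations $y_iy_l=y_0\sum_{p\ge1}c_{il}^py_p$ for $i,l\ge1$. Rescaling $y_0$ degenerates it to $\Bfat$. So $R$ specializes to $C=C(\Bfat,Q)$ while $F_\bullet$ stays fixed. As $y_0$ has weight $b$, \ref{w:semi} and Lemma~\ref{lem:constants} give \ref{l:ineq}.

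For \ref{l:eq}, let $1\le s\le m$. The degree $m$ part of $C/F_0^sC$ contains a space of dimension $j$ for each monomial in $\theta$ of degree at most $s-2$, a space of dimension $\ell$ for each one of degree $s-1$, and nothing else. Its dimension is $j\binom s2+\ell s$.

On the other hand, $F_0$ generates $\fa$ and $R_1$ surjects onto $\sO/\fa$. So $(R/F_0^sR)_m$ surjects onto $\sO/\fa^s$, and its dimension is at least $j\binom s2+\ell s$. By semicontinuity the two dimensions agree, and \ref{w:equal} applies.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $Y$ be a Cohen--Macaulay projective scheme of pure dimension two, and let $\Gamma$ be defined by a parameter ideal $\fq\subset\sO_{Y,z}$ of colength at least two. There is an ample line bundle $A$ with the following property. If $L\otimes A^{-1}$ is nef and $R=\bigoplus_{s\in\bZ}H^0(Y,L^s)$ lies in $\cZ$, then $\Gamma$ is part of a splitting of $R$.
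\end{lemma}

\begin{proof}
We use Fujita's vanishing theorem \cite[Thm.~1.4.35]{Laz04}: Serre vanishing holds uniformly under twists by nef line bundles. Apply it to $\fq$ on $Y$, and to the kernel of the surjection from $\fq\boxtimes\fq$ on $Y\times Y$ onto $\fq^2$ on the diagonal. For suitable $A$ we find that $\fq L$ is globally generated, and that for all $s\ge1$ the maps
\[
 R_s\to H^0(\Gamma,L^s),\qquad H^0(\fq L)\otimes H^0(\fq L^s)\to H^0(\fq^2L^{s+1})
\]
are surjective. Two general sections $\theta_1,\theta_2$ of $\fq L$ generate $\fq$ at $z$ and have finitely many common zeros. They are a regular sequence on $Y$, hence on $R$. They generate $\fq/\fq^2$ over $\sO_\Gamma$, so
\[
 H^0(\fq L^{s+1})=\theta_1R_s+\theta_2R_s+H^0(\fq^2L^{s+1}).
\]
Therefore $K_{s+1}=K_1K_s$.
\end{proof}

\subsection{Degeneration to a thickened triangulated plane}
Now let $X$ and $L$ be as in Theorem~\ref{thm:ample}. Replacing $L$ by a power, assume that $L$ is very ample, $H^1(L^s)=0$ for all $s\in\bZ$, and $H^2(L^s)=0$ for $s\ge1$. Put $d_0=L^2\ge2$. The section ring of $L$ is Cohen--Macaulay. So over a linear Noether normalization $P=\bC[\xi_0,\xi_1,\xi_2]$ it is a free module
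\[
 \bigoplus_{i=0}^{d_0-1}P(-n_i),\qquad n_0=0,\quad 1\le n_i\le3\ \text{ for }i>0 .
\]
The upper bound comes from $H^2(L)=0$. Identify $P(-n_i)$ with the ideal generated by $\prod_{l<n_i}\xi_l$. We embed $X$ by $L^m$ with $m\gg0$.

Let $\Delta=\{u\in\mathbb R^3_{\ge0}:u_0+u_1+u_2=m\}$. For a subdivision $\Sigma$ of $\Delta$ into lattice polygons, define a graded algebra $R(\Sigma)$ as follows. In degree $s$ it has a basis $x_{\alpha,i}$, where $\alpha\in s\Delta\cap\bZ^3$ and $\alpha_l>0$ for $l<n_i$. Set
\[
 x_{\alpha,0}\,x_{\beta,i}=x_{\alpha+\beta,i}
\]
if $\alpha$ and $\beta$ lie in the cone over a common cell. All other products are zero.

Let $\Theta$ be the following unimodular triangulation. Cut $\Delta$ along the lines $u_l\in\bZ$. Then, in the rhombus at each corner, replace the diagonal by the one through the corner. This triangulation is given by the domains of linearity of a convex function $\eta$. For example, take $\eta=m^2-3$ at the corners and $\eta(u)=\sum u_l^2$ at the other lattice points.

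Every cell of $\Theta$ has a vertex in the relative interior of the smallest face of $\Delta$ containing that cell. This is the purpose of the change at the corners. It implies that $R(\Sigma)$ is generated in degree one whenever $\Theta$ refines $\Sigma$.

A function $\psi\colon\Delta\cap\bZ^3\to\bZ$ defines the weighting $x_{u,i}\mapsto\psi(u)$. We extend $\psi$ linearly over the cells of $\Theta$.

\begin{lemma}\label{lem:toric}
Let $\Theta$ refine $\Sigma$, and let $\psi$ be convex on each cell of $\Sigma$. Let $\Sigma'$ be obtained by dividing the cells into the domains of linearity of $\psi$. Then $\ini_\psi R(\Sigma)=R(\Sigma')$. Moreover $R(\Delta)\in\cZ$, where $\Delta$ denotes the trivial subdivision.
\end{lemma}

\begin{proof}
Give $x_{\alpha,i}$ of degree $s$ the weight $s\psi(\alpha/s)$. By convexity this defines an increasing multiplicative filtration with associated graded algebra $R(\Sigma')$. That algebra is generated in degree one, hence so is the filtration.

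Similarly, give $P$ weight $0$ and the other summands of the section ring weight $1$. The induced filtration of the $m$-th Veronese subring has associated graded algebra $R(\Delta)$, which is generated in degree one. So that subring is $R_X$, and it degenerates to $R(\Delta)$.
\end{proof}

In particular $R(\Theta)=\ini_\eta R(\Delta)$ lies in $\cZ$, and it is fixed by every function $\psi$. For a lattice point $u$ with indicator function $1_u$, put $\widetilde w_u=\widetilde w(R(\Theta),1_u)$. The constant function has $w=0$, so \ref{w:fixed} gives
\begin{equation}\label{eq:total}
 \widetilde w(R(\Theta),\psi)=\sum_u\psi(u)\,\widetilde w_u,\qquad \sum_u\widetilde w_u=-r\,w_* .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ample}}
All thresholds and constants denoted $b$, $b_i$ or $C_i$ below, and the lower bound on $m$, depend only on $(X,L)$.

\begin{claim}\label{cl:lower}
For $m\gg0$ we have $\widetilde w_u\ge0$ for all $u$.
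\end{claim}

\begin{proof}
The scheme $\Proj R(\Delta)$ is the split square-zero extension of $\bP^2$ by $\bigoplus_{i>0}\sO(-n_i)$. Let $\Gamma$ be its fiber over a point $\xi\in\bP^2$, with ideal $\fq$. By Lemma~\ref{lem:exist} and homogeneity, for $m\gg0$ every such $\Gamma$ is part of a splitting.

Take $\xi_l=1$ if $u_l>0$ and $\xi_l=0$ otherwise. Let $I$ be the set of indices $i$ for which $x_{u,i}$ is defined. Let $\Gamma'\subset\Gamma$ have ideal $\fa=\fq+J$, where $J$ is the sum of the summands with $i\notin I$. Since $J^2=0$, we have $\fa^s=\fq^s+\fq^{s-1}J$. This ideal has colength $d_0\binom s2+|I|s$. By \ref{l:eq}, the weighting defined by $\Gamma'$ has $\widetilde w=d_0c$.

The linear span of $\Gamma'$ has a basis $\sum_\alpha x_{\alpha,i}^*$, $i\in I$. Here $\alpha$ runs over the lattice points of the smallest face of $\Delta$ containing $u$ for which $x_{\alpha,i}$ is defined. After scaling $\eta$ and adding an affine function, assume that $\eta$ has its unique minimum at $u$. Under $\eta$, the algebra $R(\Delta)$ tends to $R(\Theta)$, and this span tends to the span of the $x_{u,i}^*$. By \ref{w:semi}, $\widetilde w_u\ge d_0c$.
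\end{proof}

Put $\|\beta\|=\max_l|\beta_l|$. For a lattice point $v\in\Delta$ and an integer $b\ge1$, let
\[
 \psi_{v,b}(u)=\max\{0,\,b-\|u-v\|\}.
\]
If $v$ is a corner, we require $b\ge2$.

\begin{claim}\label{cl:tent}
For each $b$ there are constants $C_1(b)$ and $C_2(b)$ with the following property. If all nonzero coordinates of $v$ are at least $C_1(b)$, then $\widetilde w(R(\Theta),\psi_{v,b})\le C_2(b)\,c$. If moreover $b=1$ and $v$ is interior, then $\widetilde w_v\le6d_0c$.
\end{claim}

\begin{proof}
Let $\Sigma_v$ be the subdivision by the three lines $u_l=v_l$, and write $\psi=\psi_{v,b}$. The function $\|u-v\|$ is linear on each cell of $\Sigma_v$, so $\psi$ is convex there. Take $C_1(b)\ge b+2$. Then $\Theta$ refines $\Sigma_v$, and $\psi$ is linear on the cells of $\Theta$.

By Lemma~\ref{lem:toric}, applied to $\|u-v\|$, we have $R(\Sigma_v)\in\cZ$. The same lemma gives $\ini_\eta\ini_\psi R(\Sigma_v)=R(\Theta)$. The second limit is taken inside the fixed locus of $\psi$. So by \ref{w:fixed},
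\[
 \widetilde w(R(\Theta),\psi)=\widetilde w(R(\Sigma_v),\psi).
\]

The cells of $\Sigma_v$ are triangles of side $v_l$ and parallelograms with sides $v_l,v_{l'}$, and they are Minkowski-linear in $v$. Hence $Y=\Proj R(\Sigma_v)$ depends only on the set $\{l:v_l>0\}$, and there are seven possibilities. The polarization is $\bigotimes_{v_l>0}N_l^{v_l}$, for fixed nef line bundles $N_l$ with ample product, and $R(\Sigma_v)$ is its section ring.

The surface $Y_{\mathrm{red}}$ is a union of smooth toric surfaces glued according to a subdivided disc, so it is Cohen--Macaulay. The sheaf $\sO_Y$ is a sum of $\sO_{Y_{\mathrm{red}}}$ and ideal sheaves of reduced curves. So $Y$ is Cohen--Macaulay too.

Let $z\in Y$ be the point where only $x_{v,0}$ is nonzero. The ring of the chart $x_{v,0}\ne0$ has a basis $x_{\alpha,i}/x_{v,0}^s$, indexed by $i$ and $\beta=\alpha-sv$. The elements with $\|\beta\|\ge b$ span an ideal $\fa_b$ supported at $z$. It depends only on $Y$ and $b$. A linear form lying in $\fa_b$ involves only variables of $\psi$-weight zero.

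Fix a parameter ideal $\fq\subset\fa_b$, of colength $j$. By Lemma~\ref{lem:exist}, it defines a splitting of $R(\Sigma_v)$ once $C_1(b)$ is large. Then \ref{l:ineq} gives $\widetilde w(R(\Sigma_v),\psi)\le bjc$.

If $v$ is interior, the ring of the chart is free of rank $d_0$ over the Stanley--Reisner ring of a hexagon. For $b=1$ we can let $\fq$ be generated by two general linear forms of the latter ring. Then $j=6d_0$.
\end{proof}

Put $b_1=C_1(1)$ and $b_2=C_1(b_1)$. If all coordinates of $u$ are at least $b_1$, then $\widetilde w_u\le6d_0c$. Each such $u$ carries $d_0$ variables, so there are at most $r/d_0$ of them.

There are $O(m)$ other lattice points. Let $u$ be one, say with $u_0<b_1$. If $u_1,u_2\ge b_2$, then $\psi_{v,b_1}(u)\ge1$ for $v=(0,u_0+u_1,u_2)$. Otherwise $\psi_{v,b_1+b_2}(u)\ge1$ for a corner $v$. In both cases \eqref{eq:total} and the two claims give $\widetilde w_u\le C_3c$ for $m\gg0$. Summing over $u$, we obtain
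\[
 -r\,w_*\le(6r+C_4m)\,c .
\]

Finally, let $p\in X$ be a rational singularity of multiplicity $e\ge7$. Then $\dim\sO_{X,p}/\mathfrak m_p^s=e\binom s2+s$ by \cite{Art66}. A minimal reduction of $\mathfrak m_p$ is a parameter ideal of colength $e$, and for $m\gg0$ it defines a splitting of $R_X$ by Lemma~\ref{lem:exist}. Let $\psi$ be the weighting of \ref{l:eq} for $\Gamma'=\{p\}$. Since $r\ge m^2/2$,
\[
 w(R_X,\psi)=w_*+ec\ge\big(e-6-C_4m/r\big)\,c>0
\]
for $m\gg0$. So $[X]$ is unstable for every $\sN$. \qed

\subsection{Proof of Corollary~\ref{cor:ample}}
The weighted plane $W=\bP(1,4,25)$ has a $\bQ$-Gorenstein smoothing to $\bP^2$ \cite[Prop.~3.1, Thm.~4.1]{HP10}. It has a quotient singularity $\frac1{25}(1,4)$. Since $25/4=[7,2,2,2]$, this singularity has multiplicity $7$.

The divisor $-10K_W$ is Cartier and ample. Let $X\to W$ be the double cover branched along a general member of $|-20K_W|$. This curve is smooth and avoids the singular points. So $X$ has quotient singularities, including two of multiplicity $7$. Its canonical class is the pullback of $-9K_W$, and
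\[
 H^1(\sO_X)=H^1(\sO_W)\oplus H^1(\sO_W(10K_W))=0 .
\]
The branch curve extends to the smoothing, because $H^1(\sO_W(-20K_W))=0$. Thus $X$ is a KSB-stable limit of smooth double planes. Theorem~\ref{thm:ample}, applied to a Cartier multiple of $K_X$, proves the case $n=2$.

For $n>2$ take $X\times F$, with $F$ a canonically polarized manifold of dimension $n-2$. Let $r'=h^0(F,\omega_F^k)$. Under the Segre embedding, $Y\mapsto Y\times F$ defines an injective morphism from $Z$ to the orbit closure of $[X\times F]$. It is equivariant for $\Sl(r)\to\Sl(rr')$. Being finite, it pulls ample linearizations back to ample ones. So the image of a one-parameter subgroup destabilizing $[X]$ destabilizes $[X\times F]$. \qed

\end{document}
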